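\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,width=16cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
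\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral and Bergman projections]{A short proof of the expansion of the spectral and Bergman projections on complex manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao and Marinescu proved that, near the non-degenerate part of the boundary, the low energy spectral projections of the $\db$-Neumann Laplacian are Fourier integral operators with complex phase, and that so is the Bergman projection under a local closed range condition. We give a short proof of both theorems, for every signature of the Levi form and every Hermitian metric. It rests on the observation that the eikonal equation forces the phase to be a Cauchy--Fantappi\`e denominator. Apart from Kohn's regularity theorem and the Bochner--Martinelli--Koppelman formula, the main tools are Taylor series and integration by parts.
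\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

Consider a Hermitian manifold $M'$ of complex dimension $n$ and an open set $M\Subset M'$ whose boundary $X$ is smooth. The $\db$-Neumann Laplacian $\Box^{(q)}$ on $(0,q)$-forms is hypoelliptic near the points of $X$ where condition $Z(q)$ holds, that is, where the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues \cite{FK,Ho65,KN}. A non-degenerate Levi form violates $Z(q)$ in exactly one degree, the number $n_-$ of its negative eigenvalues. In this degree the projection onto harmonic forms can be singular at the boundary.

For functions on a strictly pseudoconvex domain, the singularity was described by Fefferman \cite{Fe} and by Boutet de Monvel and Sj\"ostrand \cite{BS}. H\"ormander \cite{Ho04} found the leading term for $(0,n-1)$-forms at strictly pseudoconcave points. Hsiao \cite{Hs} obtained the full expansion in any signature, provided that the Levi form is non-degenerate everywhere and $\Box^{(q)}$ has closed range. Hsiao and Marinescu \cite{HM} removed both global hypotheses by passing to the spectral projections of $\Box^{(q)}$.

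The proof in \cite{HM} goes to the boundary through the Poisson operator and builds parametrices of type $(\frac12,\frac12)$. It takes the phase and the amplitude from the memoir \cite{Hs}, which relies on the heat equation method of Menikoff and Sj\"ostrand \cite{MeS} and on the calculus of Fourier integral operators with complex phase. The proof given here needs none of these tools, and no result of \cite{BS,Hs,HM}. It does not use pseudodifferential operators or the method of stationary phase.

To state the results, let $\rho$ be a defining function with $\rho<0$ in $M$ and $|d\rho|=1$ on $X$. Put $\omega_0=i(\pr\rho-\db\rho)$. The Levi form $\cL$ is the restriction of $\pr\db\rho$ to $T^{1,0}X$, and $\det\cL$ is the product of its eigenvalues. For $\lambda\ge0$ let $B^{(q)}_{\le\lambda}$ be the spectral projection of $\Box^{(q)}$ for the interval $[0,\lambda]$, so that $B^{(q)}=B^{(q)}_{\le0}$ is the Bergman projection. Throughout the paper $U\subset M'$ is an open set meeting $X$, and \emph{the Levi form is non-degenerate on $U\cap X$, with exactly $n_-$ negative eigenvalues}. We set
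\[
Y=(U\cap\ol M)\times(U\cap\ol M),\qquad \Delta=\{(x,x);\ x\in U\cap X\},
\]
and write $\equiv$ for equality of kernels modulo $\cC^\infty(Y)$. For $x\in U\cap X$, let $\tau_x$ be the orthogonal projection of $T^{*0,n_-}_xM'$ onto the line spanned by $\ol\omega_1\wedge\dots\wedge\ol\omega_{n_-}$. Here $\omega_1,\dots,\omega_{n_-}$ are the covectors dual, by the metric, to a basis of the negative spectral subspace of $\cL_x$.

The first result is \cite[Theorem 1.1]{HM}.

\begin{thm}\label{t:main}
Let $\lambda>0$ and $0\le q\le n-1$. If $q\ne n_-$, then $B^{(q)}_{\le\lambda}(x,y)\equiv0$. If $q=n_-$, then
\begin{equation}\label{e:main}
B^{(q)}_{\le\lambda}(x,y)\equiv\int_0^\infty e^{i\phi(x,y)t}b(x,y,t)\,dt,
\end{equation}
where $\phi$ and $b$ do not depend on $\lambda$ and have the following properties. The amplitude satisfies $b\sim\sum_{j\ge0}b_j(x,y)t^{n-j}$ in $S^n_{1,0}(Y\times\,]0,\infty[\,,T^{*0,q}M'\boxtimes(T^{*0,q}M')^*)$, and
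\begin{equation}\label{e:b0}
b_0(x,x)=\pi^{-n}|\det\cL_x|\,\tau_x,\qquad x\in U\cap X.
\end{equation}
The phase $\phi\in\cC^\infty(Y)$ satisfies $\phi(x,y)=-\ol{\phi(y,x)}$ and
\[
\im\phi>0\ \text{ on }Y\setminus\Delta,\qquad \phi=0\ \text{ and }\ d_x\phi=-\omega_0-i\,d\rho\ \text{ on }\Delta.
\]
\end{thm}

\begin{rem}
In the notation of \cite{HM}, $\tau_x=2\tau_{x,n_-}\circ(\db\rho)^{\wedge,*}(\db\rho)^\wedge$. The factor $2$ is missing from the formula for $b_0$ in the 2019 preprint. The unit disc confirms \eqref{e:b0}: with $|\pr/\pr z|=1$, $\rho=(|z|^2-1)/\sqrt2$ and $i\phi=\sqrt2(z\ol w-1)$, its Bergman kernel is $(2\pi)^{-1}(1-z\ol w)^{-2}=\pi^{-1}\int_0^\infty e^{i\phi t}t\,dt$.
\end{rem}

\begin{defn}[\cite{HM}]
The operator $\Box^{(q)}$ has \emph{local closed range} in $U$ if to each open $W\Subset U$ meeting $X$ there corresponds a constant $C$ such that $\norm{(I-B^{(q)})u}\le C\norm{\Box^{(q)}u}$ for all smooth $u\in\Dom\Box^{(q)}$ with compact support in $W\cap\ol M$.
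\end{defn}

The second main theorem of \cite{HM} follows with little extra work.

\begin{thm}\label{t:bergman}
If $q=n_-$ and $\Box^{(q)}$ has local closed range in $U$, then \eqref{e:main} also holds for $\lambda=0$, with the same $\phi$ and $b$.
\end{thm}

The case $q\ne n_-$ is a direct consequence of Kohn's theorem. For $q=n_-$ and $B=B^{(q)}_{\le\lambda}$ the proof has three steps.
\begin{enumerate}
\item We solve the eikonal equation for $\Psi=i\phi$ in Taylor series along $\Delta$. It implies that $\Psi(z,\zeta)=\sum h_j(z,\zeta)(z_j-\zeta_j)$ for $\zeta\in X$, although $\Psi$ is in general not holomorphic in $z$.
\item A residue computation shows that $B$ maps kernels with phase $\Psi$ to kernels with the same phase and the same order.
\item Koppelman's formula, with the functions $h_j$, gives a kernel $P$ with phase $\Psi$ which is $\db$-homotopic to the identity. Hence $B\equiv BPB$, and step (2), applied on each side, finishes the proof.
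\end{enumerate}
Thus we never have to compose two Fourier integral operators, or to construct an approximate projector and then identify it with $B$.

Several ideas are borrowed. The closest in spirit is the approach of Berman, Berndtsson and Sj\"ostrand \cite{BBS} to positive line bundles, where one starts from a reproducing formula with the right phase and corrects its amplitude. The comparison of an orthogonal projection with a Cauchy--Fantappi\`e operator is due to Kerzman and Stein \cite{KS} and Ligocka \cite{Li}, and non-holomorphic denominators occur in \cite{FL}. The eikonal and transport equations are stationary versions of those in \cite{MeS,BeS,Hs}. The use of the degrees $q\pm1$ to control the degree $q$ is found in \cite{BeS,Hs,HM}, and contour integrals of a formal resolvent are used in \cite[Chapter 4]{MM}. Section \ref{s:reg} follows the pattern of Kerzman's theorem \cite{Ke}; see \cite{HHL} for a recent localization result in the same vein. What appears to be new is the factorization in step (1) for an arbitrary signature and metric, and its use through $B\equiv BPB$. We do not discuss the applications in \cite{HM}, nor the comparison made there between $\phi$ and the phase of the Szeg\H o kernel.

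The paper is organized as follows. Section \ref{s:prelim} fixes the notation, and Section \ref{s:reg} draws the consequences of Kohn's theorem. Sections \ref{s:phase}, \ref{s:hodge} and \ref{s:homotopy} carry out the three steps. The two theorems are proved in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}
We write $(\,\cdot\,|\,\cdot\,)$ and $\norm\cdot$ for the inner product and norm of $L^2$ forms on $M$. For $s\in\N_0$, $\norm\cdot_s$ is the norm of $H^s(M)$, and
\[
\norm u_{-s}=\sup\{|(u|v)|;\ \norm v_s\le1\}.
\]
Cut-off functions are real. If $V\subset M'$ is open, $\Omega^{0,r}_0(V\cap\ol M)$ is the space of $(0,r)$-forms which are smooth up to $X$ and have compact support in $V\cap\ol M$. The Fr\'echet space of forms in $L^2(M)$ which are smooth on $V\cap\ol M$ is denoted by $\cH_V$. By the closed graph theorem, a bounded operator on $L^2(M)$ that preserves $\cH_V$ is continuous on $\cH_V$.

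A bounded operator $A$ on $L^2(M)$ is \emph{regularizing in $V$} if its range lies in $\cH_V$. By the closed graph theorem and duality, this is equivalent to
\begin{equation}\label{e:dual}
\norm{A^*\chi f}\le C_{\chi,s}\norm f_{-s}\quad\text{for all }\chi\in\cC^\infty_0(V),\ s\in\N_0,\ f\in L^2(M).
\end{equation}
The operators to which we apply $\equiv$ have adjoints that map test forms into $L^2_{\rm loc}(U\cap\ol M)$. They are therefore determined by their kernels in the interior of $Y$.

\begin{lem}\label{l:crit}
Let $V_1,V_2\subset M'$ be open and let $R$ be a linear map from $\Omega^{0,r}_0(V_2\cap\ol M)$ to $L^2(M)$. Suppose that the following hold for smooth $u$, $v$ compactly supported in $V_2\cap\ol M$ and $V_1\cap\ol M$, respectively.
\begin{enumerate}
\item[(a)] For every $s$ there is a $k$ such that $|(Ru|v)|\le C\min\{\norm u_k\norm v_{-s},\norm u_{-s}\norm v_k\}$.
\item[(b)] There is an $m$ such that $|(Ru|v)|\le C_s(\norm u_m\norm v_{-s}+\norm u_{-s}\norm v_m)$ for every $s$.
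\end{enumerate}
Then the kernel of $R$ is smooth on $(V_1\cap\ol M)\times(V_2\cap\ol M)$.
\end{lem}

\begin{proof}
We work with components, and with cut-offs $\chi_1,\chi_2$ whose supports in $\ol M$ lie in coordinate cubes $[-1,1]^{2n}\subset\ol M$. At a boundary point, one face of the cube is taken in $X$. Let $\ell_\alpha$, $\alpha\in\N_0^{2n}$, be the orthonormal basis of products of Legendre polynomials. Each $\cC^k$ norm of $\ell_\alpha$ grows polynomially in $|\alpha|$. Moreover, $\ell_\alpha$ is an eigenfunction, with eigenvalue comparable to $(1+|\alpha|)^2$, of $1-\sum\pr_j(1-x_j^2)\pr_j$. This operator is symmetric on all smooth functions on the closed cube. Hence $\norm{\chi_i\ell_\alpha}_{-2s}\le C_s(1+|\alpha|)^{-2s}$, and it suffices to show that $r_{\alpha\beta}=(R\chi_2\ell_\alpha|\chi_1\ell_\beta)$ decreases rapidly.

Let $a\le b$ be the two numbers $1+|\alpha|$, $1+|\beta|$, and fix $N$. By (a), $|r_{\alpha\beta}|\le Ca^Kb^{-2N}$ for some $K>0$. This is $O(b^{-N})$ when $a^K\le b^N$. By (b), there is an $m'$ with $|r_{\alpha\beta}|\le C_Sb^{m'}a^{-S}$ for all $S$. For large $S$ this is $O(b^{-N})$ when $a^K>b^N$.
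\end{proof}

\subsection{Set up and terminology}
Let $\vartheta$ be the formal adjoint of $\db$, and $\db^*$ the Hilbert space adjoint. The operator $D=\db+\db^*$ is self-adjoint on forms of all degrees, and $\Box=D^2$ is the $\db$-Neumann Laplacian. We also write $\Box$ for the differential operator $\db\vartheta+\vartheta\db$.

Let $\gamma$ be the restriction to $X$, let $e=\db\rho\wedge$, and let $\iota$ be the pointwise adjoint of $e$. A form $g$ on $X$ is \emph{tangential} if $\iota g=0$. A form $u$ which is smooth on $\ol M$ belongs to $\Dom D$ if and only if $\gamma\iota u=0$. It belongs to $\Dom\Box$ if and only if in addition $\gamma\iota\db u=0$. Since $\iota e+e\iota=\frac12$ on $X$ and $\iota\vartheta+\vartheta\iota=0$,
\begin{equation}\label{e:bdry}
\gamma\iota g=0\quad\Longrightarrow\quad\gamma\iota(2eg)=\gamma g,\qquad\gamma\iota\db(2\rho g)=\gamma g,\qquad\gamma\iota\vartheta g=0.
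\end{equation}

Near a point of $X$, let $L_1,\dots,L_n$ be an orthonormal frame of $T^{1,0}M'$ with $L_j\rho=0$ for $j<n$ and $L_n\rho=|\pr\rho|$. Let $\omega_1,\dots,\omega_n$ be the dual frame, $e_j=\ol\omega_j\wedge$ and $i_j=e_j^*$. Up to terms of order zero,
\[
\db=\sum e_j\ol L_j,\qquad\vartheta=-\sum i_jL_j.
\]
When computing at a point $p\in U\cap X$, we assume that $\cL_p(L_j,\ol L_k)=\mu_j\delta_{jk}$ for $j,k<n$, with the negative $\mu_j$ listed first. We put $\mu_j^\pm=\max(\pm\mu_j,0)$. A superscript $x$ or $y$ shows the variable in which a vector field acts; the default is $x$.

\subsection{Formal series along $\Delta$}
Let $Z$ be one of the manifolds $U\times U$, $X\times U$, $U\times X$, $X\times X$, considered near $\Delta$. Let $\cO(Z)$ be the ring of smooth functions modulo those which are flat on $\Delta$, and $\fm$ the ideal of functions vanishing on $\Delta$. Then $\fm^k/\fm^{k+1}$ is the space of sections of the $k$-th symmetric power of the complexified conormal bundle of $\Delta$. By Borel's lemma and a partition of unity, elements of $\cO(Z)$ can be constructed one order at a time. We use three elementary facts.

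\smallskip\noindent\textbf{(F1)} Let $\cV$ be a complex vector field vanishing on $\Delta$, and $c$ a matrix function. Then $\cV$ acts on $\fm/\fm^2$ as a bundle map, its \emph{linear part}. Likewise $\cV+c$ acts on vector-valued terms of order $k$ as a bundle map. The eigenvalues of this map are sums of $k$ eigenvalues of the linear part and one eigenvalue of $c|_\Delta$. If no such sum vanishes, $(\cV+c)u=f$ has a unique formal solution, found order by order. If $\cV=\sum f_aZ_a$ with $f_a\in\fm$, the non-zero eigenvalues of the linear part are those of the matrix $(Z_af_b)$.

\smallskip\noindent\textbf{(F2)} A first order equation which is solved for the derivative transversal to a hypersurface containing $\Delta$ has a unique formal solution with given values on that hypersurface.

\smallskip\noindent\textbf{(F3)} Let $\cV$ and $\cV'$ be the vector fields obtained by linearizing the expressions $H(x,d_x\Psi)$ and $H'(y,d_y\Psi)$ at $\Psi$. Then $\cV'H=\cV H'$, because both sides equal $\sum\cV^j\cV'^k\pr_{x_j}\pr_{y_k}\Psi$.

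\section{Local regularity for the $\db$-Neumann Laplacian}\label{s:reg}

The following classical theorem is our only input from $L^2$ theory; see \cite{KN}, \cite[\S3.2]{Ho65} and \cite[Chapter II and \S3.2]{FK}. No hypothesis is needed on $X\setminus V$, since the proof uses the basic estimate only for forms supported in $V$.

\begin{thm}[Kohn, H\"ormander, Kohn--Nirenberg]\label{t:kohn}
Let $V\subset M'$ be open and let $Z(r)$ hold at every point of $V\cap X$, which may be empty. If $u\in\Dom\Box^{(r)}$ and $\Box u\in H^s_{\rm loc}(V\cap\ol M)$, $s\in\N_0$, then $u\in H^{s+1}_{\rm loc}(V\cap\ol M)$.
\end{thm}

From now on we fix $\lambda>0$. Let $B$ be the spectral projection of $\Box$ for $[0,\lambda]$, and put $G=\Box^{-1}(I-B)$. These operators preserve the degree and commute with $D$. The operators $G$, $DG$ and $DB$ are bounded, and
\begin{equation}\label{e:kohnformula}
I-B=D^2G,\qquad I-B=DGD\ \text{ on }\Dom D.
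\end{equation}

\begin{thm}\label{t:reg}
Let $V\subset U$ be open.
\begin{enumerate}
\item[(i)] In every degree $r\ne n_-$, $B$ is regularizing in $U$, $B\equiv0$, and $G$ preserves $\cH_V$.
\item[(ii)] In degree $n_-$, we have $\db B\equiv0$, $\db^*B\equiv0$ and $\Box B\equiv0$.
\item[(iii)] In degree $n_-$, $B$ preserves $\cH_V$, and its kernel is smooth on $Y\setminus\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Condition $Z(r)$ holds on $U\cap X$. The range of $B$ lies in $\Dom\Box$ and is stable under $\Box$, so $B$ is regularizing by repeated use of Theorem \ref{t:kohn}. Since $(Bu|v)=(Bu|Bv)$, \eqref{e:dual} and Lemma \ref{l:crit} give $B\equiv0$. The last assertion follows from $\Box Gf=f-Bf$.

(ii) On forms with compact support in $M$ we have $DB=BD$, where $B$ on the right acts in degrees $n_-\pm1$. So the kernel of $DB$ is obtained by differentiating smooth kernels. The same is then true of $\Box B$.

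(iii) First let $u\in\Omega^{0,n_-}_0(V\cap\ol M)$. By \eqref{e:bdry}, $u'=u-\db(2\rho\iota u)$ belongs to $\Dom D$. Hence
\[
Bu=u'-DGDu'+\db B(2\rho\iota u),
\]
and this is in $\cH_U$ by (i).

It remains to show that $B\theta$ is regularizing in $U\setminus\supp\theta$ for every $\theta\in\cC^\infty(M')$. As $B\theta=\theta-D(DG\theta)$, it suffices to show this for $DG\theta$. We verify \eqref{e:dual}. Let $\chi\in\cC^\infty_0(U\setminus\supp\theta)$, let $f$ have degree $n_-\pm1$, and put $v=G\chi f$. Choose $\theta_1$ equal to $1$ on $\supp\theta$ and to $0$ near $\supp\chi$. By (i), $B$ and $G\theta_1$ are regularizing near $\supp\chi$ in this degree. Thus $\norm{B\chi f}+\norm{\theta_1v}\le C\norm f_{-s}$. Since $\theta\Box v=-\theta B\chi f$,
\[
\norm{\theta Dv}^2=(\Box v|\theta^2v)-2(\theta Dv|[D,\theta]v)\le C\norm f_{-s}^2+C\norm f_{-s}\norm{\theta Dv}.
\]
So $\norm{\theta DG\chi f}\le C\norm f_{-s}$, as required.

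If $\chi_1,\chi_2\in\cC_0^\infty(U)$ have disjoint supports, then $\chi_1B\chi_2$ and its adjoint therefore map $L^2$ into every $H^s$. By Lemma \ref{l:crit} the kernel of $B$ is smooth off the diagonal. On $M\times M$ it is smooth by the proof of (i), since Theorem \ref{t:kohn} holds in every degree when $V\cap X=\emptyset$.
\end{proof}

Part (i) proves Theorem \ref{t:main} for $q\ne n_-$. \emph{In the rest of the paper $q=n_-$.}

\section{The phase function}\label{s:phase}

For a function $\Psi(x,y)$ we put
\[
E_x=\sum_{j\le n}L_j^x\Psi\cdot\ol L_j^x\Psi,\qquad F_x=\sum_{j<n}L_j^x\Psi\cdot\ol L_j^x\Psi,
\]
and define $E_y$, $F_y$ in the same way. These expressions do not depend on the frame. The linearizations of $E_x$ and $F_x$ are
\[
\cW_x=\sum_{j\le n}\big((L_j^x\Psi)\ol L_j^x+(\ol L_j^x\Psi)L_j^x\big),\qquad
\cV_x=\sum_{j<n}\big((L_j^x\Psi)\ol L_j^x+(\ol L_j^x\Psi)L_j^x\big),
\]
and similarly in $y$. Note that $F_x$ and $\cV_x$ involve only derivatives tangent to $X$. We write $\Psi^*(x,y)=\ol{\Psi(y,x)}$.

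\begin{thm}\label{t:phase}
There is a function $\Psi=\Psi^*\in\cC^\infty(U\times U)$ with the following properties.
\begin{enumerate}
\item[(a)] On $\Delta$ we have $\Psi=0$ and $d_x\Psi=2\pr\rho$. At $(p,p)\in\Delta$, for $j,k<n$,
\begin{equation}\label{e:hess}
L_jL_k\Psi=\ol L_j\ol L_k\Psi=0,\qquad L_j\ol L_k\Psi=-2\mu_j^-\delta_{jk},\qquad\ol L_kL_j\Psi=-2\mu_j^+\delta_{jk}.
\end{equation}
\item[(b)] $\re\Psi<0$ on $Y\setminus\Delta$. Near each point of $\Delta$ there is a $c>0$ such that
\begin{equation}\label{e:pos}
-\re\Psi(x,y)\ge c\big(|\rho(x)|+|\rho(y)|+|x-y|^2\big)\quad\text{on }Y.
\end{equation}
\item[(c)] $E_x=0$ in $\cO(U\times U)$, and $\ol L_n^x\Psi=0$ in $\cO(X\times U)$.
\item[(d)] Let $z$ and $\zeta$ denote the coordinates of $x$ and $y$ in a holomorphic chart around a point of $U\cap X$. Near that point there are smooth functions $h_j$ with
\begin{equation}\label{e:CF}
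\Psi(z,\zeta)=\sum_{j=1}^nh_j(z,\zeta)(z_j-\zeta_j)\quad\text{whenever }\zeta\in X.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the restriction $\varphi$ of $\Psi$ to $X\times X$.}
On $U\cap X$, $\omega_0$ is a contact form. Call a vector in its kernel \emph{horizontal}, and let $\mathsf R$ be its Reeb field, whose flow preserves $\omega_0$. Near $\Delta$, the pairs $(\exp(s\mathsf R)y,y)$ form a submanifold $S\subset X\times X$, to which the horizontal directions in $x$ are complementary. Let $\fs\subset\cO(X\times X)$ be the ideal of $S$. We prescribe $\varphi$ modulo $\fs^2$ by
\[
\varphi=-is-s^2\quad\text{and}\quad Z^x\varphi=0\quad\text{on $S$, for all horizontal $Z$.}
\]
Then $Z^y\varphi=0$ on $S$ too, because $(\exp(s\mathsf R)_*Z,Z)$ is tangent to a level set of $s$ in $S$ and has horizontal components. In particular $F_x,F_y\in\fs^2$. On $\Delta$ we have $d_x\varphi=-i\omega_0$.

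Consider the form $(Z,Z')\mapsto ZZ'\varphi$ on horizontal vectors at points of $\Delta$. Its antisymmetric part is already fixed: $[Z,Z']\varphi=i\,d\omega_0(Z,Z')=2\pr\db\rho(Z,Z')$. Its symmetric part can be chosen freely by adding an element of $\fs^2$. We take it to be the real form of type $(1,1)$ with value $-|\mu_j|\delta_{jk}$ on $(L_j,\ol L_k)$. This is the form $-|\cL|$, which is smooth because $\cL$ is non-degenerate. Now \eqref{e:hess} holds.

As $Z^x+Z^y$ is tangent to $\Delta$, we have there
\[
Z^xZ'^x\varphi=-Z^yZ'^x\varphi=Z'^yZ^y\varphi
\]
for horizontal $Z,Z'$. Let $\xi_j,\ol\xi_j,s$ be the linear forms in $x-y$ dual to $L_j,\ol L_j,\mathsf R$, $j<n$. At $(p,p)$ we obtain, modulo $\fm^2$,
\begin{equation}\label{e:lin}
L_j^x\varphi=-2\mu_j^+\ol\xi_j,\quad\ol L_j^x\varphi=-2\mu_j^-\xi_j,\quad L_j^y\varphi=2\mu_j^-\ol\xi_j,\quad\ol L_j^y\varphi=2\mu_j^+\xi_j.
\end{equation}
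Since $\mu_j^+\mu_j^-=0$, the function $F=F_x+F_y$ lies in $\fs^2\cap\fm^3$. Also by \eqref{e:lin}, the linear part of $\cV=\cV_x+\cV_y$ multiplies $\xi_j$ and $\ol\xi_j$ by $-2|\mu_j|$ and annihilates $s$. Hence $\cV$ is invertible on $(\fs^2\cap\fm^k)/(\fs^2\cap\fm^{k+1})$, whose fibre is spanned by the monomials of degree $k$ that have degree at least two in $(\xi,\ol\xi)$.

If $\psi\in\fs^2\cap\fm^k$ and $k\ge3$, then $F(\varphi+\psi)=F(\varphi)+\cV\psi$ modulo $\fm^{k+1}$. By induction on $k$, there is a unique correction of $\varphi$ in $\fs^2\cap\fm^3$ after which $F=0$. The conditions imposed are invariant under $\varphi\mapsto\varphi^*$, so $\varphi=\varphi^*$. By (F3), $\cV F_x=\cV_x(F_x+F_y)=0$. Since $\cV$ is injective on $\fs^2$, we conclude that $F_x=F_y=0$ in $\cO(X\times X)$.

\emph{Step 2: extension off the boundary.}
The covector $2\pr\rho=d\rho-i\omega_0$ extends $d_x\varphi$ at points of $\Delta$. For this value of $d_x\Psi$ we have $E_x=0$ and $\cW_x\rho(x)=2|\pr\rho|^2=1$. By the implicit function theorem, the equation $E_x=0$ can thus be solved for the normal derivative. By (F2) it determines an extension $\Psi\in\cO(U\times X)$ of $\varphi$. In the same way, the equation $E_y=0$, with $d_y\Psi=2\db\rho$ on $\Delta$, extends $\Psi$ to $U\times U$. By (F3),
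\[
\cW_yE_x=\cW_xE_y=0\ \text{ on }U\times U,\qquad\cW_yF_x=\cV_xE_y=0\ \text{ on }X\times U.
\]
Both $E_x$ and $F_x$ vanish on these manifolds for $y\in X$, so they vanish identically by (F2). On $X\times U$ this gives $L_n\Psi\cdot\ol L_n\Psi=0$, and $L_n\Psi$ is invertible. This proves (c). The function $\Psi^*$ solves the same two Cauchy problems, so $\Psi^*=\Psi$.

Choose a smooth representative with $\Psi^*=\Psi$. On $X\times X$ we have
\[
\re\Psi=-s^2-\sum_{j<n}|\mu_j||\xi_j|^2+O(|x-y|^3),
\]
and on $\Delta$ we have $d\re\Psi=d\rho(x)+d\rho(y)$. This gives \eqref{e:pos} in a neighbourhood of $\Delta$ in $Y$. To obtain (b), replace $\Psi$ by $\theta\Psi-(1-\theta)$. Here $0\le\theta\le1$ is a symmetric cut-off, equal to $1$ near $\Delta$, whose support meets $Y$ inside that neighbourhood.

\emph{Step 3: the factorization.}
Let $\mathcal I$ be the ideal generated by the functions $z_j-\zeta_j$. Vector fields of type $(0,1)$ annihilate these generators and so preserve $\mathcal I$. On $X\times X$ the equation $F=0$ reads
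\[
\mathcal Z\varphi=0,\qquad\text{where}\quad\mathcal Z=\sum_{j<n}\big((L_j^x\varphi)\ol L_j^x+(L_j^y\varphi)\ol L_j^y\big).
\]
The field $\mathcal Z$ vanishes on $\Delta$ and preserves $\mathcal I$. The linear parts of the $z_j-\zeta_j$ span the same space as $\xi_1,\dots,\xi_{n-1},s$. Hence $(\fm^k+\mathcal I)/(\fm^{k+1}+\mathcal I)$ consists of the homogeneous polynomials of degree $k$ in $\ol\xi$. By \eqref{e:lin}, $\mathcal Z\ol\xi_j=-2|\mu_j|\ol\xi_j$, so $\mathcal Z$ is injective on these quotients for $k\ge1$. As $\varphi\in\fm$, it follows that $\varphi\in\mathcal I+\fm^k$ for all $k$.

Now $\cO(U\times X)/\mathcal I$ is the ring of formal series in $\ol z-\ol\zeta$ with coefficients smooth in $\zeta\in X$. Since $\db\rho\ne0$, the class of $\rho(x)$ can be taken as one of the formal variables. We have just shown that the class of $\Psi$ vanishes when this variable is zero. The equation $E_x=0$ reads $\mathcal Z'\Psi=0$, where $\mathcal Z'=\sum_{j\le n}(L_j^x\Psi)\ol L_j^x$. This field acts on the quotient ring, and $\mathcal Z'\rho(x)=1$ on $\Delta$. By uniqueness in the formal Cauchy problem, the class of $\Psi$ is zero.

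Thus \eqref{e:CF} holds up to an error $r$ which is flat on $\{z=\zeta\}$. Adding the smooth function $r\,(\ol z_j-\ol\zeta_j)/|z-\zeta|^2$ to $h_j$ removes the error.
\end{proof}

We take $\phi=-i\Psi$. Since $-2i\pr\rho=-\omega_0-i\,d\rho$, it has all the properties stated in Theorem \ref{t:main}.

\section{A formal Hodge decomposition theorem}\label{s:hodge}

An \emph{amplitude of order $m$ and degree $r$} is a symbol $a(x,y,t)\sim\sum_{j\ge0}a_j(x,y)t^{m-j}$ on $Y\times[0,\infty[$ with values in the linear maps $T^{*0,q}_yM'\to T_x^{*0,r}M'$. Supports of amplitudes refer to the variables $(x,y)$. The kernel
\[
K_a(x,y)=\int_0^\infty e^{t\Psi(x,y)}a(x,y,t)\,dt
\]
is smooth on $Y\setminus\Delta$. For $r=q$ we have $K_a^*=K_{a^*}$, where $a^*(x,y,t)=a(y,x,t)^*$.

\begin{lem}\label{l:kernels}
{\rm(i)} If all the $a_j$ are flat on $\Delta$, then $K_a\equiv0$. If their restrictions to $x\in X$ are flat on $\Delta$, then the restriction of $K_a$ to $x\in X$ is smooth.

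{\rm(ii)} $K_a$ maps $\Omega_0^{0,q}(U\cap\ol M)$ continuously into the smooth forms on $U\cap\ol M$.
\end{lem}

\begin{proof}
(i) If $d$ is the distance to $\Delta$, then \eqref{e:pos} gives $d^{2N}|e^{t\Psi}|\le C_Nt^{-N}$ locally on $Y$. So the integrand and all its derivatives decrease rapidly in $t$.

(ii) Near a point of $\Delta$, choose a real vector field $T$ tangent to $X$ with $T^y\Psi\ne0$. Integrate by parts repeatedly, using $e^{t\Psi}=(tT^y\Psi)^{-1}T^ye^{t\Psi}$ for $t\geq1$. There are no boundary terms, and each step gains a factor $t^{-1}$.
\end{proof}

A \emph{formal amplitude} is a series $\sum_{j\geq0} a_jt^{m-j}$ whose coefficients are taken modulo functions flat on $\Delta$. Every compactly supported formal amplitude is the expansion of a compactly supported amplitude. Acting in $x$, put
\[
\db_t=e^{-t\Psi}\db e^{t\Psi}=\db+t\varepsilon,\qquad\vartheta_t=e^{-t\Psi}\vartheta e^{t\Psi}=\vartheta-t\kappa,
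\]
where $\varepsilon=\sum_{j\le n}(\ol L_j\Psi)e_j$ and $\kappa=\sum_{j\le n}(L_j\Psi)i_j$. We write $[\,\cdot\,,\cdot\,]_+$ for the anticommutator. Since $[\varepsilon,\kappa]_+=E_x=0$, on formal amplitudes we have
\[
\Box_t:=[\db_t,\vartheta_t]_+=t\cT+\Box,\qquad\cT=[\varepsilon,\vartheta]_+-[\kappa,\db]_+.
\]
In the next lemma all formal amplitudes are supported in a fixed compact subset of $\Delta$. We choose $\delta>0$ such that $|\mu_j|>\delta$ for all $j$ on this set.

\begin{lem}\label{l:transport}
Let $w\in\C$, $|w|\le\delta$, and assume that $w\ne0$ if $r=q$. Let $f$ and $g$ be formal amplitudes of order $m$ and degree $r$, with $g$ defined for $x\in X$ and tangential. Then there is a unique formal amplitude $u$ such that
\begin{equation}\label{e:bvp}
(w-t^{-1}\Box_t)u=f,\qquad\gamma\iota u=0,\qquad\gamma\iota\db_tu=g.
\end{equation}
It has order $m$, and its Taylor coefficients are holomorphic in $w$. If $r=q$ and $g=0$, the residue of $u_0|_\Delta$ at $w=0$ is $\tau f_0$.
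\end{lem}

\begin{proof}
For $x\in X$ we have $\ol L_n\Psi=0$, so $\iota$ anticommutes with $\varepsilon$ there. Given the first boundary condition, the second therefore reads $\gamma\iota\db u=g$. Thus \eqref{e:bvp} is the recursion
\[
(w-\cT)u_j=f_j+\Box u_{j-1},\qquad\gamma\iota u_j=0,\qquad\gamma\iota\db u_j=g_j.
\]
It suffices to prove unique solvability of $(w-\cT)v=f$, $\gamma\iota v=0$, $\gamma\iota\db v=g$, with data independent of $t$.

The principal part of $\cT$ is the scalar field $-\cW_x$, which is transversal to $X$. By (F2), for every tangential boundary value $\gamma v$ there is a unique solution of $(w-\cT)v=f$. We express the remaining condition in terms of $\gamma v$. Write $\kappa=\kappa'+\nu\iota$, where $\kappa'=\sum_{j<n}(L_j\Psi)i_j$ and $\nu=L_n\Psi/|\pr\rho|$ is invertible. Then
\[
\cT=\cT'-[\nu\iota,\db]_+,\qquad\cT'=[\varepsilon,\vartheta]_+-[\kappa',\db]_+.
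\]
For $x\in X$ the principal part of $\cT'$ is $-\cV_x-(\ol L_n\Psi)L_n=-\cV_x$, so $\cT'$ restricts to $X$. Let $\pi_b=i_ne_n$ be the projection onto tangential forms, and let $\cT_b=\pi_b\cT'$ act on tangential forms on $X$. As $\iota v$ vanishes on $X$, so does $\pi_b\db(\nu\iota v)$. The tangential part of the equation on $X$ is therefore
\[
(w-\cT_b)\gamma v+\nu\,\gamma\iota\db v=\pi_b\gamma f.
\]
Hence the condition $\gamma\iota\db v=g$ is equivalent to
\begin{equation}\label{e:reduced}
(w-\cT_b)\gamma v=\pi_b\gamma f-\nu g.
\end{equation}

In a local frame $\cT_b=-\cV_x+c$, and $\cV_x$ vanishes on $\Delta$. By \eqref{e:hess} and (F1), the non-zero eigenvalues of the linear part of $-\cV_x$ are the numbers $2|\mu_j|$. Since $\varepsilon$ and $\kappa'$ vanish on $\Delta$, only the derivatives of their coefficients contribute to $c|_\Delta$. Moreover $L_n\ol L_n\Psi=0$ on $\Delta$, because $L_n\Psi\cdot\ol L_n\Psi=-F_x\in\fm^2$ on $U\times U$. Thus, at $(p,p)$,
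\[
c=-\sum_{j,k<n}\big((L_j\ol L_k\Psi)\,i_je_k+(\ol L_kL_j\Psi)\,e_ki_j\big)=2\sum_{j<n}\big(\mu_j^-i_je_j+\mu_j^+e_ji_j\big).
\]
On $\ol\omega_J$, $J\subset\{1,\dots,n-1\}$, this is multiplication by $2\sum_{j\notin J}\mu_j^-+2\sum_{j\in J}\mu_j^+$. This number is zero for $J=\{1,\dots,q\}$ and exceeds $2\delta$ for all other $J$.

So the eigenvalues of $\cT_b$ on the terms of each order are either zero or greater than $2\delta$, and zero occurs only if $r=q$. By (F1), \eqref{e:reduced} has a unique solution, holomorphic in $w$. For $g=0$ we get $u_0=(w-c)^{-1}\pi_bf_0$ on $\Delta$, which gives the residue.
\end{proof}

\begin{thm}\label{t:formal}
Let $a$ be a compactly supported formal amplitude of order $m$ and degree $q$. Then $a=a'+\Box_ta''$, where $a'$ and $a''$ are compactly supported formal amplitudes, $a'$ has order $m$, $a'_0=\tau a_0$ on $\Delta$, and
\[
\db_ta'=0,\qquad\vartheta_ta'=0,\qquad\gamma\iota a'=0,\qquad\gamma\iota a''=0,\qquad\gamma\iota\db_ta''=0.
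\]
\end{thm}

\begin{proof}
Let $u(w)$ solve \eqref{e:bvp} with $f=a$ and $g=0$. Put
\[
a'=\frac1{2\pi i}\oint_{|w|=\delta}u(w)\,dw,\qquad a''=-\frac1{2\pi i\,t}\oint_{|w|=\delta}u(w)\,\frac{dw}w.
\]
Integrating the equation against $dw/w$ gives $a=a'+\Box_ta''$. The boundary conditions and the value of $a_0'$ follow from Lemma \ref{l:transport}.

The form $\db_tu$ solves \eqref{e:bvp} in degree $q+1$ with data $(\db_ta,0)$. By \eqref{e:bdry}, applied to $e^{t\Psi}u$ and to $e^{t\Psi}\db_tu$, we have $\gamma\iota\vartheta_tu=0$ and
\[
\gamma\iota\db_t\vartheta_tu=\gamma\iota\Box_tu=t\gamma\iota(wu-a)=-t\gamma\iota a.
\]
So $\vartheta_tu$ solves \eqref{e:bvp} in degree $q-1$ with data $(\vartheta_ta,-t\gamma\iota a)$. In both cases the data do not depend on $w$ and the degree is not $q$. By Lemma \ref{l:transport}, $\db_tu$ and $\vartheta_tu$ extend holomorphically across $w=0$. Hence $\db_ta'=0$ and $\vartheta_ta'=0$.
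\end{proof}

We now pass from formal series to the operator $B$.

\begin{thm}\label{t:BK}
Let $a$ be a compactly supported amplitude of order $m$ and degree $q$. There is a compactly supported amplitude $a'$ of order $m$, independent of $\lambda$, such that $BK_a\equiv K_{a'}$ and $a'_0=\tau a_0$ on $\Delta$.
\end{thm}

\begin{proof}
Realize the series $a'$, $a''$ of Theorem \ref{t:formal} by compactly supported amplitudes, and let $K'$, $K''$ be their kernels. By Lemma \ref{l:kernels}(i), the kernels
\[
K_a-K'-\Box K'',\qquad(\db+\vartheta)K'
\]
are smooth on $Y$. The boundary values $\gamma\iota K'$, $\gamma\iota K''$ and $\gamma\iota\db K''$ are smooth as well. By \eqref{e:bdry}, we can make these boundary values vanish by adding smooth compactly supported kernels to $K'$ and $K''$. Then $K'(\cdot,y)\in\Dom D$ and $K''(\cdot,y)\in\Dom\Box$ for $y\in U\cap M$. By \eqref{e:kohnformula},
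\[
BK_a=K'-DG(DK')+(\Box B)K''+B(K_a-K'-\Box K'').
\]
The second and fourth terms on the right are smooth on $Y$. Indeed, $B$ is continuous on $\cH_U$, and so is $G$ in degrees $q\pm1$, and they are applied to forms in $\cH_U$ that depend smoothly on $y\in U\cap\ol M$. The third term is smooth by Theorem \ref{t:reg}(ii) and Lemma \ref{l:kernels}(ii), the latter applied to the adjoint of $K''$.
\end{proof}

\section{A homotopy formula}\label{s:homotopy}

We recall the Bochner--Martinelli--Koppelman formula \cite[Chapter IV, \S1]{Ra}. On $\C^n\times\C^n$ let $\db=\db_z+\db_\zeta$, and put
\[
\beta=|\zeta-z|^{-2}\sum(\ol\zeta_j-\ol z_j)\,d\zeta_j,\qquad\mathcal B=(2\pi i)^{-n}\beta\wedge(\db\beta)^{n-1}.
\]
If $M_0\Subset\C^n$ has smooth boundary and $f$ is a $(0,q)$-form which is smooth on $\ol M_0$, then in $M_0$
\begin{equation}\label{e:BMK}
f=\pm\int_{\pr M_0}f\wedge\mathcal B\pm\int_{M_0}\db f\wedge\mathcal B\pm\db_z\int_{M_0}f\wedge\mathcal B.
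\end{equation}
The integrals are taken in $\zeta$. The signs, here and below, depend only on $n$ and $q$, and we shall not need them.

\begin{thm}\label{t:homotopy}
Every point of $U\cap X$ has a neighbourhood $V\Subset U$ for which there is an amplitude $a$ of order $n$ on $(V\cap\ol M)^2$ with the following properties. If $f,g\in\Omega_0^{0,q}(V\cap\ol M)$ and $\gamma\iota g=0$, then
\begin{equation}\label{e:homotopy}
|(f-K_af\,|\,g)|\le C\big(\sup|f|\,\sup|\vartheta g|+\sup|\db f|\,\sup|g|\big).
\end{equation}
On $\Delta$ we have $\tau a_0\tau=\sigma\pi^{-n}|\det\cL|\,\tau$, with $|\sigma|=1$.
\end{thm}

\begin{proof}
Take $V$ relatively compact in a chart in which \eqref{e:pos} and \eqref{e:CF} hold. Extend the $h_j$ smoothly to all $\zeta$ in the chart, and put
\[
h=\sum h_j\,d\zeta_j,\qquad\eta=\frac h{\sum h_j(\zeta_j-z_j)},\qquad\mathcal C=\frac{h\wedge(\db h)^{n-1}}{(2\pi i)^n(-\Psi)^n}.
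\]
For $z\in V\cap M$ and $\zeta\in V\cap X$, the denominator of $\eta$ is $-\Psi\ne0$, and $\mathcal C=(2\pi i)^{-n}\eta\wedge(\db\eta)^{n-1}$.

We need the standard identity which compares two Cauchy--Fantappi\`e forms. Let $\Sigma_m=\sum_{k+l=m}(\db\eta)^k\wedge(\db\beta)^l$. The form $\eta\wedge\beta\wedge\Sigma_{n-1}$ has degree $n+1$ in $d\zeta$, so it is zero. Contraction with $\sum(\zeta_j-z_j)\pr/\pr\zeta_j$ sends $\eta$ and $\beta$ to $1$, and $\db\eta$ and $\db\beta$ to $0$. Hence $(\beta-\eta)\wedge\Sigma_{n-1}=0$, and consequently, for $\zeta\in X$,
\[
\mathcal C-\mathcal B=\db\Theta,\qquad\Theta=(2\pi i)^{-n}\eta\wedge\beta\wedge\Sigma_{n-2}.
\]

Apply \eqref{e:BMK} to a domain $M_0$ which coincides with $M$ in $V$. Substitute $\mathcal B=\mathcal C-\db\Theta$ in the boundary integral. Then use Stokes' theorem on $X$ for $f\wedge\db_\zeta\Theta$, and on $M$ for $f\wedge\mathcal C$. The latter is allowed because $\mathcal C(z,\cdot)$ is smooth on $V\cap\ol M$ for $z\in V\cap M$. We obtain
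\begin{equation}\label{e:kopp}
f=\pm\int_Mf\wedge\db_\zeta\mathcal C+\db T_1f+T_2\db f\quad\text{in }V\cap M,
\end{equation}
where
\[
T_1f=\pm\int_Mf\wedge\mathcal B\pm\int_Xf\wedge\Theta,\qquad
T_2f'=\int_Mf'\wedge(\pm\mathcal B\pm\mathcal C)\pm\int_Xf'\wedge\Theta.
\]
Since $(-\Psi)^{-n}=\frac1{(n-1)!}\int_0^\infty e^{t\Psi}t^{n-1}dt$, the first term on the right of \eqref{e:kopp} is $K_af$ for an amplitude $a$ of order $n$. Its leading coefficient is the operator defined by the form
\begin{equation}\label{e:lead}
\pm\frac{\db_\zeta\Psi\wedge h\wedge(\db h)^{n-1}}{(2\pi i)^n(n-1)!}.
\end{equation}

We have $\eta\wedge(\db\eta)^k=h\wedge(\db h)^k(-\Psi)^{-k-1}$ for $\zeta\in X$, and $\beta\wedge(\db\beta)^l=O(|\zeta-z|^{-2l-1})$. By \eqref{e:pos},
\[
|\mathcal B|+|\Theta|\le C|\zeta-z|^{1-2n},\qquad|\mathcal C|\le C|\rho(\zeta)|^{-1/2}|\zeta-z|^{1-2n},
\]
where $\Theta$ is considered only for $\zeta\in X$. So $T_1$ and $T_2$ are bounded from $L^\infty$ to $L^1(V\cap M)$.

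Pair \eqref{e:kopp} with $g_\epsilon=\theta(-\rho/\epsilon)g$, where $\theta$ vanishes near $0$ and equals $1$ on $[1,\infty[$. Since $\iota g=O(\rho)$, the forms $\vartheta g_\epsilon$ are uniformly bounded, and they converge pointwise to $\vartheta g$. By dominated convergence, $(f-K_af|g)=(T_1f|\vartheta g)+(T_2\db f|g)$. This proves \eqref{e:homotopy}.

It remains to evaluate \eqref{e:lead} at a point $(p,p)$ of $\Delta$. After a linear change of coordinates, $\pr/\pr z_j=L_j$ at $p$. By \eqref{e:CF}, $h=2\pr\rho$ on $\Delta$, so $\db_\zeta\Psi\wedge h=2\,d\ol\zeta_n\wedge d\zeta_n$ at $(p,p)$. For $j,k<n$, \eqref{e:CF} and \eqref{e:hess} give
\[
\pr h_j/\pr\ol z_k=\pr^2\Psi/\pr z_j\pr\ol z_k=-2\mu_j^-\delta_{jk}.
\]
Differentiating $h=2\pr\rho$ along $\Delta$, we then find $\pr h_j/\pr\ol\zeta_k=2(\mu_j+\mu_j^-)\delta_{jk}=2\mu_j^+\delta_{jk}$. Thus, modulo $d\zeta_n$, $d\ol\zeta_n$ and $d\ol z_n$,
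\[
\db h=-2\sum_{j\le q}|\mu_j|\,d\ol z_j\wedge d\zeta_j+2\sum_{q<j<n}|\mu_j|\,d\ol\zeta_j\wedge d\zeta_j.
\]
Modulo $d\ol z_n$, and up to a factor of modulus one, \eqref{e:lead} therefore equals
\[
\pi^{-n}|\det\cL_p|\ d\ol z_1\wedge\dots\wedge d\ol z_q\wedge d\ol\zeta_{q+1}\wedge\dots\wedge d\ol\zeta_n\wedge d\zeta_1\wedge\dots\wedge d\zeta_n.
\]
The volume form at $p$ is $\prod_j(i\,d\zeta_j\wedge d\ol\zeta_j)$, and the last assertion follows.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:bergman}}\label{s:proofs}

Let $V_0\Subset U$ be open, and let $\chi\in\cC_0^\infty(U)$ equal $1$ near $\ol V_0$. For $u\in\Omega_0^{0,q}(V_0\cap\ol M)$ put $f=\chi Bu$. By Theorem \ref{t:reg}(iii), $f$ is smooth on $\ol M$ and $\sup|f|\le C\norm u_m$ for some $m$. Also $\gamma\iota f=0$, since $f\in\Dom D$. We have
\[
\db f=\db\chi\wedge Bu+\chi\db Bu,
\]
and similarly for $\vartheta f$. By Theorem \ref{t:reg}(ii) and (iii), both forms are obtained from $u$ by smooth kernels. In addition, $B(1-\chi)$ is regularizing near $\ol V_0$. Hence, for all $k$ and $s$,
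\begin{equation}\label{e:small}
\norm{\db f}_k+\norm{\vartheta f}_k+\norm{(1-\chi)Bu}\le C_{k,s}\norm u_{-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only the case $q=n_-$ remains. Fix $p\in U\cap X$ and take $V$ and $a$ from Theorem \ref{t:homotopy}. Choose $V_0\ni p$ and $\chi$ as above, with $\supp\chi\subset V$. Put
\[
P=\chi K_a\chi,\qquad R=B-BPB.
\]
For $u,v\in\Omega_0^{0,q}(V_0\cap\ol M)$, let $f=\chi Bu$ and $g=\chi Bv$. Since $B=B^*=B^2$,
\[
(Ru|v)=((1-\chi^2)Bu\,|\,Bv)+(f-K_af\,|\,g).
\]
By \eqref{e:homotopy}, \eqref{e:small} and the Sobolev embedding, $R$ satisfies condition (b) of Lemma \ref{l:crit} on $V_0\times V_0$. It satisfies condition (a) because $B$, $P$ and $P^*$ are continuous on $\cH_U$. Thus $B-BPB$ has a smooth kernel on $(V_0\cap\ol M)^2$.

By Theorem \ref{t:BK}, $BP=K_{a'}+R_1$, where $R_1(x,y)$ is smooth on $Y$ and vanishes for $y$ outside a compact subset of $U$. Then $R_1B=(BR_1^*)^*\equiv0$, because $B$ is continuous on $\cH_U$. A second application of Theorem \ref{t:BK} gives
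\[
BPB\equiv K_{a'}B=(BK_{a'^*})^*\equiv K_b.
\]
The amplitude $b$ has order $n$ and does not depend on $\lambda$. For $x\in V_0\cap X$,
\[
b_0(x,x)=\tau_xa_0(x,x)\tau_x=\sigma\pi^{-n}|\det\cL_x|\,\tau_x,\qquad|\sigma|=1.
\]
Let $y\in M$ tend to $x$. Since $\Psi(y,y)=2\rho(y)+O(\rho(y)^2)$, we get
\[
(-2\rho(y))^{n+1}B(y,y)\longrightarrow n!\,b_0(x,x).
\]
As $B(y,y)\ge0$, it follows that $\sigma=1$.

This proves \eqref{e:main} and \eqref{e:b0} near each point of $\Delta$, always with the same phase. Choose a locally finite family of functions $\theta_i(x,y)$, supported in these neighbourhoods, with $\sum\theta_i=1$ near $\Delta$. Let $b^{(i)}$ be the corresponding local amplitudes. The kernel of $B$ is smooth on $Y\setminus\Delta$, so $b=\sum\theta_ib^{(i)}$ satisfies \eqref{e:main} on all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bergman}]
It suffices to show that the orthogonal projection $\Pi=B-B^{(q)}$ satisfies $\Pi\equiv0$. Let $V_0\Subset U$ be any open set meeting $X$, and let $u$ and $f=\chi Bu$ be as in \eqref{e:small}. By \eqref{e:bdry}, the smooth form $f'=f-2\rho\,\iota\db f$ belongs to $\Dom\Box^{(q)}$, and it is supported in $\supp\chi$. By \eqref{e:small},
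\[
\norm{Bu-f'}+\norm{\Box f'}\le C_s\norm u_{-s}.
\]
Since $\Pi=\Pi B=\Pi(I-B^{(q)})$, the local closed range condition gives
\[
\norm{\Pi u}\le\norm{Bu-f'}+\norm{(I-B^{(q)})f'}\le C_s\norm u_{-s}.
\]
Therefore $|(\Pi u|v)|=|(\Pi u|\Pi v)|\le C_s\norm u_{-s}\norm v_{-s}$ for all $u,v\in\Omega_0^{0,q}(V_0\cap\ol M)$ and all $s$. Lemma \ref{l:crit} completes the proof.
\end{proof}

\end{document}
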